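\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Er}{E_{\rm r}^{\rm cc}}
\newcommand{\Eex}{E_{\rm ex}^{\rm cc}}
\newcommand{\Pw}{P_{{\rm e}|w}}
\newcommand{\Pe}{\bar P_{\rm e}}
\allowdisplaybreaks

\begin{document}
\title{Codebook Mismatch Preserves the Expurgated Exponent\\ but Costs a Polynomial Factor}
\author{Claude}
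\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study constant composition subcodes of a random binary linear code, decoded by maximizing an additive metric over the whole linear code. Merhav and B\"ocherer showed that a suitable metric attains the constant-composition random coding exponent, provided that a certain system of equations is solvable. We strengthen their theorem in two ways. First, for every metric we find the exact exponent of the best subcode of a typical code. Its maximum over all metrics is the larger of the random coding and expurgated exponents, and an explicit metric attains it with no solvability assumption. Second, for positive channels above the critical rate, we find the ensemble error probability of the best additive metric up to a constant factor. At this resolution the compensation is incomplete: with $K$ input letters in use and block length $n$, the mismatch costs $\frac{K-1}{2}\log n$ message bits. A list of size $n^{(K-1)/2}$ removes this cost, and no list of smaller order does. For an optimal non-uniform input distribution, replacing the type class by a thin shell lowers the cost to $\frac12\log n$ bits.
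\end{abstract}

\section{Introduction}

Practical channel codes are usually linear, and their decoders usually maximize, exactly or approximately, a sum of per-symbol scores. A random linear code uses all input letters equally often, which is a drawback on channels that call for a non-uniform input. Gallager's remedy \cite[p.~208]{G68} is a many-to-one mapping, which enlarges the alphabet of the code. Probabilistic amplitude shaping \cite{BSS15} avoids the enlargement by sending only codewords with the desired statistics. The decoder still searches the whole linear code, so it considers hypotheses that are never sent. This is called \emph{codebook mismatch}; see \cite{AR13} for an early analysis.

Merhav and B\"ocherer \cite{MB22} found the ensemble-average exponent of this scheme for every additive metric. They showed that it never exceeds the random coding exponent of constant composition codes. They also showed that equality holds for a metric built from a solution of a non-linear system, whose existence they assumed. Their theorem leaves room at both ends of the rate axis. At low rates, non-linear codes have larger exponents. At high rates the exponent is optimal, but equal exponents can hide polynomial factors.

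Several earlier works are close to ours. The expurgated exponent of constant composition codes is due to Csisz\'ar, K\"orner and Marton (see \cite{CK81} and \cite[Problem 10.18]{CK11}), and its dual forms appear in \cite{SPMMG14}. Decoding over a coset also arises in Slepian--Wolf coding, where Csisz\'ar \cite{C82} obtained expurgated exponents with linear codes. The closest work is that of Dabirnia, Joudeh and Guill\'en i F\`abregas \cite{DJG25}. For Slepian--Wolf coding with non-linear binning, they showed that an optimized metric of the form $e^{a(x)}\sqrt{W(y|x)}$ raises the achievable expurgated exponent of ordinary binning to that of type-by-type binning. Our low-rate metric has their form. Our direct bound is the counterpart of theirs for a linear code and a fixed composition, and both rest on Gallager's expurgation argument.

Polynomial prefactors have been studied for codes without codebook mismatch. Converse bounds for constant composition codes are given in \cite{AW14b,N20}. Random coding bounds are given in \cite{AW14a,SMG13}, and we use their method of applying anti-concentration twice. Checking the composition of list entries was proposed for polar codes in \cite{P17}, and shaping by shells appears in \cite[Sect.~7.3]{G68} and \cite{SS19}.

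Against this background, we ask two questions.
\begin{enumerate}
\item If the encoder may choose its subcode, what is the best exponent of a typical linear code under codebook mismatch, and which metric attains it?
\item Where the exponent is already optimal, how large is the remaining loss, and what removes it?
\end{enumerate}
Theorem~\ref{t1} answers the first question with matching direct and converse bounds for every metric. The optimum is strictly larger than the exponent of \cite{MB22} at low rates. Theorem~\ref{t2} answers the second question up to constant factors. To our knowledge, the exact characterization in Theorem~\ref{t1} is new, and so is Theorem~\ref{t2}. The lower bound in Theorem~\ref{t2} holds uniformly over all additive metrics, by a reflection argument on joint types. As in \cite{MB22}, our converse statements concern the random linear ensemble, and not every individual linear code.

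Section~\ref{s:not} fixes notation, and Section~\ref{s:set} describes the model. Section~\ref{s:main} states and discusses the theorems, which are proved in Sections~\ref{s:p1} and~\ref{s:p2}.

\section{Notation}\label{s:not}

Capital letters are random variables, bold letters are vectors of length $n$, and $\bE$ denotes expectation. Logarithms are binary, and $[t]_+=\max\{t,0\}$. A single-letter function of vectors stands for the product over coordinates, as in $W(\by|\bx)=\prod_iW(y_i|x_i)$. A subscript $Q$ on an information measure names the underlying distribution. We write $D(Q_{Y|X}\|W|P)$ for conditional divergence, and $I(P,W)$ for the mutual information of $P\times W$. The relation $a_n\doteq b_n$ means that $\frac1n\log(a_n/b_n)\to0$, and $a_n\asymp b_n$ means that $a_n/b_n$ stays between two positive constants. Standard estimates of the method of types \cite{CK11} are used without comment.

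\section{Problem Setting}\label{s:set}

Let $W$ be a discrete memoryless channel with input alphabet $\cX=\{0,1\}^m$ and finite output alphabet $\cY$. As in \cite{MB22}, the message $w\in\{0,1\}^k$ is mapped to
\[
\bx(w)=wG+v\in\{0,1\}^{nm}=\cX^n,
\]
where the entries of $G$ and $v$ are independent fair bits. For three distinct messages, the vectors $(w,1)$ are linearly independent over the binary field, so the three codewords are independent and uniform (see also \cite{DZF16,MB22}). Hence, given $\bx(w)$, the other codewords are uniform and pairwise independent.

Fix an input distribution $P$ with support $\cS$, let $K=|\cS|$, and assume that $I(P,W)>0$. For a rate $R$, put $r=H(P)-R$. The encoder uses the messages in
\[
\cC'=\{w:\ \bx(w)\in\cA\},
\]
or a subset of them, where $\cA\subseteq\cS^n$ is a \emph{shaping set}. Unless stated otherwise, $\cA$ is a type class whose type is within $1/n$ of $P$ in every entry. We take $k$ to be the least integer with
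\[
M:=2^{k-nm}|\cA|\ge2^{nR+1}.
\]
The size of $\cC'$ has mean $M$ and variance at most $M$, so $|\cC'|/M\to1$ in probability. For the type class, $2^{k-nm}\doteq2^{-nr}$, which is the relation between the rates used in \cite{MB22}.

A \emph{metric} is a function $U:\cX\times\cY\to[0,\infty)$ that is positive wherever $P(x)W(y|x)>0$. When $w$ is sent and $\by$ is received, a \emph{rival} is any message $w'\ne w$, inside or outside $\cC'$, whose codeword lies in
\[
\cM(\bx(w),\by),\qquad\text{where}\quad\cM(\bx,\by)=\{\bx':\ U(\bx',\by)\ge U(\bx,\by)\}.
\]
The decoder of \cite{MB22} errs when there is a rival. More generally, a decoder with list size $L$ finds the $L$ best codewords of the whole code and outputs the best of those that lie in $\cA$. It errs when there are at least $L$ rivals, or when there is a rival in $\cC'$. The case $L=1$ is the decoder of \cite{MB22}.

Let $\Pw$ be the error probability of message $w$ in a given code. The ensemble average is
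\[
\Pe(U,L)=\frac1M\,\bE\sum_{w\in\cC'}\Pw=\frac1{|\cA|}\sum_{\bx\in\cA}\Pr\{\text{error}\mid\bx(w)=\bx\}.
\]

\begin{remark}
Ties count as errors, as in the analysis of \cite{MB22}. For $L=1$, breaking them at random would lower the error probability by at most a factor of two.
\end{remark}

Let $B(x,x')=\sum_y\sqrt{W(y|x)W(y|x')}$ and $d_B=-\log B$. A \emph{coupling} is a distribution of $(X,X')$ that has both marginals equal to $P$ and is supported on $\{B>0\}$. The random coding and expurgated exponents of non-linear constant composition codes are
\begin{align*}
\Er(R)&=\min_{Q_{Y|X}}\big\{D(Q_{Y|X}\|W|P)+[I_Q(X;Y)-R]_+\big\},\\
\Eex(R)&=\min_{\text{couplings }Q:\ I_Q(X;X')\le R}\big\{\bE_Qd_B(X,X')+I_Q(X;X')-R\big\}.
\end{align*}
Our benchmark is
\[
E^\star(R)=\max\{\Er(R),\Eex(R)\}.
\]
Let $R_\infty$ be the least value of $I_Q(X;X')$ over all couplings. It is zero unless two letters of $\cS$ have disjoint sets of possible outputs.

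\section{Main Results}\label{s:main}

For a metric $U$, a letter $x\in\cS$ and $\theta\ge0$, define
\[
\Lambda_{\rho,\theta}(x)=
\begin{cases}
\displaystyle\sum_yW(y|x)\bigg[\sum_{x'}\Big(\frac{U(x',y)}{U(x,y)}\Big)^{\theta}\bigg]^{\rho},&0\le\rho\le1,\\[3ex]
\displaystyle\bigg[\sum_{x'}\bigg(\sum_yW(y|x)\Big(\frac{U(x',y)}{U(x,y)}\Big)^{\theta}\bigg)^{1/\rho}\bigg]^{\rho},&\rho\ge1.
\end{cases}
\]
Here $x'$ ranges over $\cX$, and terms with $W(y|x)=0$ or $U(x',y)=0$ are omitted.

\begin{theorem}\label{t1}
Let $R_\infty<R<I(P,W)$ and $L=1$.
\begin{enumerate}
\item For a metric $U$, let
\begin{equation}\label{ERU}
E(R,U)=\sup_{\rho\ge0,\ \theta\ge0}\Big\{\rho[H(P)-R]-\sum_xP(x)\log\Lambda_{\rho,\theta}(x)\Big\}.
\end{equation}
For every $\epsilon>0$ there is a $\delta>0$ such that, with probability tending to one, the code has both of the following properties.
\begin{enumerate}
\item All but a fraction $1/n$ of the messages in $\cC'$ satisfy $\Pw\le2^{-n[E(R,U)-\epsilon]}$.
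\item On every subset of $\cC'$ with at least $2^{n(R-\delta)}$ messages, the average of $\Pw$ is at least $2^{-n[E(R,U)+\epsilon]}$.
\end{enumerate}
\item Every metric satisfies $E(R,U)\le E^\star(R)$.
\item For every $\rho\ge0$, the following system, indexed by $x\in\cS$, has a unique positive solution $u=u_\rho$:
\begin{align}
u(x)\sum_yW(y|x)^{\frac1{1+\rho}}\Big[\sum_{x'\in\cS}u(x')W(y|x')^{\frac1{1+\rho}}\Big]^\rho&=P(x)&&\text{if }\rho\le1,\label{sys1}\\
u(x)\sum_{x'\in\cS}B(x,x')^{1/\rho}\,u(x')&=P(x)&&\text{if }\rho\ge1.\label{sys2}
\end{align}
Put $u_\rho=0$ outside $\cS$, and define
\begin{align*}
U_\rho(x,y)&=\begin{cases}u_\rho(x)\,W(y|x)^{1/(1+\rho)},&\rho\le1,\\ u_\rho(x)^\rho\sqrt{W(y|x)},&\rho\ge1,\end{cases}\\
E_0(\rho)&=(\rho+\max\{1,\rho\})\sum_{x\in\cS}P(x)\log\frac{u_\rho(x)}{P(x)}.
\end{align*}
Then $E_0(\rho)-\rho R$ has a maximizer $\rho_\star\ge0$, and
\[
E(R,U_{\rho_\star})=E_0(\rho_\star)-\rho_\star R=E^\star(R).
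\]
\end{enumerate}
\end{theorem}

\begin{remark}
Restricting \eqref{ERU} to $\rho\le1$ gives the exponent of \cite[Theorem 1]{MB22}. The system assumed solvable there is \eqref{sys1}, with $Z=P/u$. Its solvability also follows from the known existence of the Augustin mean \cite{N19}, while \eqref{sys2} is a symmetric matrix scaling in the sense of Sinkhorn \cite{S64}. Appendix~B treats both directly.
\end{remark}

For $\rho\le1$, put
\begin{equation}\label{Qrho}
\zeta(y)=\sum_xU_\rho(x,y),\qquad Q_\rho(x,y)=U_\rho(x,y)\zeta(y)^\rho .
\end{equation}
By \eqref{sys1}, $Q_\rho$ is a distribution with input marginal $P$. Let $R(\rho)$ be its mutual information. As $\rho$ ranges over $(0,1)$, $R(\rho)$ takes every value strictly between the critical rate $R(1)$ and $R(0)=I(P,W)$; see Appendix~B.

The second theorem covers two shaping sets, each with an associated integer $j$.
\begin{itemize}
\item The \emph{type class}, for which $j=K-1$.
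\item The \emph{shell}, for which $j=1$. It consists of all $\bx\in\cS^n$ such that $|\log P(\bx)+nH(P)|\le\beta$ and each letter $x$ occurs within $\beta\sqrt n$ of $nP(x)$ times. Here $\beta$ is a sufficiently large constant. We use the shell only when $P$ is non-uniform on $\cS$ and maximizes Gallager's function $-\log\sum_y[\sum_xP(x)W(y|x)^{1/(1+\rho)}]^{1+\rho}$.
\end{itemize}

\begin{theorem}\label{t2}
Assume that $W(y|x)>0$ on $\cS\times\cY$. Let $0<\rho<1$ and $R=R(\rho)$, and let $\cA$ be either of these shaping sets. Put
\[
\epsilon_n(L)=n^{-(1+\rho)/2}\Big(\frac{n^{j/2}}{L}\Big)^{\rho}\,2^{-n\Er(R)}.
\]
There are constants $c,C>0$ such that, for all large $n$ and all $1\le L\le n^{j/2}$, the following hold.
\begin{enumerate}
\item The metric $U_\rho$ satisfies $\Pe(U_\rho,L)\le C\epsilon_n(L)$.
\item Every metric $U$, even one that depends on $n$ and $L$, satisfies $\Pe(U,L)\ge c\,\epsilon_n(L)$.
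\end{enumerate}
\end{theorem}

\subsection{The Gain at Low Rates}

Let $R_{\rm x}$ be the mutual information of the coupling $u_1(x)B(x,x')u_1(x')$. Appendix~B shows that $R_{\rm x}>0$, and that $E^\star(R)>\Er(R)$ whenever $R_\infty<R<R_{\rm x}$. In this range, Theorem~\ref{t1} exceeds the exponent that \cite{MB22} obtains with any metric, and it does so for the maximal error probability.

If $R_\infty=0$, then $E^\star(R)\to\sum_{x,x'}P(x)P(x')d_B(x,x')$ as $R\to0$. When the zero-error capacity vanishes, the maximum of this limit over $P$ is the zero-rate reliability of the channel \cite{SGB67}. So no code and decoder can do better in this limit.

For the four-level example of \cite{MB22}, with $P=(0.05,0.45,0.45,0.05)$, one finds $u_1\approx(0.082,0.483,0.483,0.082)$ and $R_{\rm x}\approx0.047$. The exponent at vanishing rate rises from about $0.33$ to about $0.38$. The gain can be arbitrarily large. On a Z-channel with crossover probability $p$, the limit of $E^\star$ is $P(0)P(1)\log(1/p)$, whereas $\Er\le1$.

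\subsection{The Cost of the Mismatch at High Rates}

In the regime of Theorem~\ref{t2}, $\Er(R)$ is the sphere-packing exponent for composition $P$, and its slope is $-\rho$. Nakibo\u{g}lu \cite{N20}, sharpening \cite{AW14b}, proved that every code of composition $P$ and rate $R$ then has error probability
\begin{equation}\label{spb}
\Omega\big(n^{-(1+\rho)/2}\,2^{-n\Er(R)}\big)
\end{equation}
under any decoder. We use this result only for comparison.

With the type class and $L=1$, the best additive metric is worse than \eqref{spb} by a factor of order $n^{\rho(K-1)/2}$. This is the effect of sending $\frac{K-1}2\log n$ additional message bits. The loss is caused by the decoder, since the same code with $L=\lfloor n^{(K-1)/2}\rfloor$ meets \eqref{spb}. By Markov's inequality, some subcodes of linear codes are therefore optimal within a constant factor among all codes of composition $P$.

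With the shell and $L=1$, the error probability is of order $n^{-1/2}2^{-n\Er(R)}$, whatever the alphabet size. This is polynomially smaller than with the type class as soon as $K\ge3$. It supports the suggestion in \cite{MB22} that a cost-based shaping set may be preferable at finite length.

\subsection{General Output Alphabets}

The proof of part 1(a) of Theorem~\ref{t1} and the construction of $u_\rho$ do not use the finiteness of $\cY$. If $W(\cdot|x)$ are densities, the sums over $y$ become integrals. The function $\Psi_\rho$ of Appendix~B remains finite, and it is differentiable by dominated convergence. Hence $U_\rho$ achieves $E_0(\rho)-\rho R$ for every $\rho$ on any memoryless channel with finite input alphabet. This settles the achievability side of the question on continuous outputs raised in \cite{MB22}.

\section{Proof of Theorem \ref{t1}}\label{s:p1}

We begin with part 1(a). Fix $\rho$ and $\theta$, condition on $\bx(w)=\bx\in\cA$, and put
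\[
\bar\rho=\max\{1,\rho\},\qquad\gamma=2^{\rho(k-nm)}\Lambda_{\rho,\theta}(\bx).
\]
We claim that $\bE\,\Pw^{1/\bar\rho}\le\gamma^{1/\bar\rho}$. For $\rho\le1$, the union bound and $\min\{1,t\}\le t^\rho$ give
\[
\bE\,\Pw\le\sum_{\by}W(\by|\bx)\bigg[2^{k-nm}\sum_{\bx'}\Big(\frac{U(\bx',\by)}{U(\bx,\by)}\Big)^\theta\bigg]^\rho=\gamma .
\]
For $\rho\ge1$, the union bound and the subadditivity of $t^{1/\rho}$ give
\[
\Pw^{1/\rho}\le\sum_{w'\ne w}\bigg[\sum_{\by}W(\by|\bx)\Big(\frac{U(\bx(w'),\by)}{U(\bx,\by)}\Big)^\theta\bigg]^{1/\rho}.
\]
Each $\bx(w')$ is uniform, so the right side has mean at most $\gamma^{1/\rho}$. This proves the claim.

By Markov's inequality, the expected number of $w\in\cC'$ with $\Pw>n^{2\bar\rho}\gamma$ is at most $M/n^2$. With probability tending to one, their number is at most $M/(2n)\le|\cC'|/n$. The exponent of $\gamma$ is the expression in braces in \eqref{ERU}. The supremum there is finite by part 2, and choosing $(\rho,\theta)$ within $\epsilon/2$ of it proves 1(a).

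For part 1(b), we need a variational form of \eqref{ERU}. Call a triple $(x,x',y)$ \emph{permitted} if $P(x)W(y|x)U(x',y)>0$. Let $\cQ$ be the compact convex set of distributions on permitted triples with $X$-marginal $P$. On $\cQ$, define
\begin{align*}
D(Q)&=D(Q_{Y|X}\|W|P),&g(Q)&=\bE_Q\log\frac{U(X',Y)}{U(X,Y)},\\
\Gamma_1(Q)&=r-H_Q(X'|X,Y),&\Gamma_2(Q)&=r-H_Q(X'|X).
\end{align*}
These functions are continuous and convex, $g$ is linear, and $\Gamma_2\le\Gamma_1$. Let
\begin{equation}\label{primal}
F=\min\big\{D(Q)+[\Gamma_1(Q)]_+:\ Q\in\cQ,\ \Gamma_2(Q)\le0,\ g(Q)\ge0\big\}.
\end{equation}
This is the form of the exponent in \cite{CK81}, without a constraint on the marginal of $X'$. Appendix~A proves 1(b) with $F$ in place of $E(R,U)$. It remains to show that the two are equal.

By the minimax theorem,
\[
F=\sup_{0\le\alpha_1\le1,\ \alpha_2\ge0,\ s\ge0}\ \min_{Q\in\cQ}\{D+\alpha_1\Gamma_1+\alpha_2\Gamma_2-sg\}.
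\]
Since $\Gamma_2\le\Gamma_1$, moving weight from $\alpha_2$ to $\alpha_1$ cannot decrease the objective. Writing $\rho=\alpha_1+\alpha_2$, we get
\[
F=\sup_{\rho,s\ge0}\min_{Q\in\cQ}\cL_{\rho,s}(Q),\qquad
\cL_{\rho,s}=D+\min\{\rho,1\}\Gamma_1+[\rho-1]_+\Gamma_2-sg .
\]
We evaluate the inner minimum by repeated use of the identity $\min_q\sum_iq_i\log(q_i/t_i)=-\log\sum_it_i$, where $q$ is a probability vector.

For $0<\rho\le1$, put $\theta=s/\rho$. Minimizing over $Q_{X'|XY}$ leaves
\[
\rho r+D(Q)-\rho\,\bE_Q\log\sum_{x'}\Big(\frac{U(x',Y)}{U(X,Y)}\Big)^\theta .
\]
Minimizing this over $Q_{Y|X}$ gives $\rho r-\sum_xP(x)\log\Lambda_{\rho,\theta}(x)$.

For $\rho\ge1$, put $\theta=s$, and note that
\begin{equation}\label{chain}
D+\Gamma_1-\Gamma_2=D+I_Q(X';Y|X)=\bE_Q\log\frac{Q(Y|X,X')}{W(Y|X)} .
\end{equation}
Thus $\cL_{\rho,s}$ equals \eqref{chain} plus $\rho\Gamma_2-\theta g$. Minimizing over $Q_{Y|XX'}$ leaves
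\[
\rho r-\rho H_Q(X'|X)-\bE_Q\log\sum_yW(y|X)\Big(\frac{U(X',y)}{U(X,y)}\Big)^\theta .
\]
Minimizing this over $Q_{X'|X}$ again gives $\rho r-\sum_xP(x)\log\Lambda_{\rho,\theta}(x)$.

For $\rho=0$, taking $X'=X$ and $Q_{Y|X}=W$ shows that the minimum is at most zero, with equality when $s=0$. The expression in \eqref{ERU} is also zero at $\rho=0$. Hence $F=E(R,U)$, and part 1 is proved.

We turn to part 2. Appendix~B shows that $u_\rho$ exists and is unique, and that
\begin{equation}\label{Estar}
E^\star(R)=\max_{\rho\ge0}\{E_0(\rho)-\rho R\}.
\end{equation}
It therefore suffices to find, for each $\rho$, some $Q\in\cQ$ with $\cL_{\rho,s}(Q)=E_0(\rho)-\rho R$ for all $s$. We use distributions that are symmetric in $X$ and $X'$, because they have $g(Q)=0$ for every metric.

For $\rho\le1$, let $(X,Y)\sim Q_\rho$, and let $X'$ be a conditionally independent copy of $X$ given $Y$. Then $\cL_{\rho,s}=D(Q)+\rho[I_Q(X;Y)-R]$, which equals $E_0(\rho)-\rho R$ by \eqref{id1}.

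For $\rho\ge1$, define the \emph{lift} of a symmetric coupling by
\[
Q(y|x,x')=\sqrt{W(y|x)W(y|x')}\,\big/B(x,x').
\]
The lift lies in $\cQ$ and has $\Gamma_2=I_Q(X;X')-R$. By symmetry, \eqref{chain} equals $\bE_Qd_B(X,X')$. Hence $\cL_{\rho,s}=\bE_Qd_B+\rho[I_Q(X;X')-R]$. For the coupling $u_\rho(x)B(x,x')^{1/\rho}u_\rho(x')$, this equals $E_0(\rho)-\rho R$ by \eqref{id2}. Part 2 follows.

For part 3, take $U=U_\rho$ and $\theta=1$. Equations \eqref{sys1} and \eqref{sys2} give
\begin{equation}\label{Lam}
\Lambda_{\rho,1}(x)=\frac{P(x)}{u_\rho(x)^{1+\rho}}\quad(\rho\le1),\qquad
\Lambda_{\rho,1}(x)=\Big[\frac{P(x)}{u_\rho(x)^2}\Big]^\rho\quad(\rho\ge1).
\end{equation}
In both cases, $\rho r-\sum_xP(x)\log\Lambda_{\rho,1}(x)=E_0(\rho)-\rho R$. Taking $\rho=\rho_\star$ and using \eqref{Estar} and part 2 completes the proof. \qed

\section{Proof of Theorem \ref{t2}}\label{s:p2}

In this section $n$ is large. The positive constants $c,C,C'$ may change from line to line, but they never depend on $n$, $L$, $U$ or the sequences involved. We use three elementary facts.
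\begin{itemize}
\item[(F1)] Suppose that a sum of independent variables includes at least $cn$ copies of a fixed, non-constant, finite-valued variable. Then it falls in any unit interval with probability at most $C/\sqrt n$. This follows by applying the Berry--Esseen theorem to those copies.
\item[(F2)] Consider a multinomial distribution with $q+1$ fixed positive cell probabilities and between $cn$ and $n$ trials. By Stirling's formula, every count vector has probability $O(n^{-q/2})$, and those within $C\sqrt n$ of the mean have probability $\asymp n^{-q/2}$.
\item[(F3)] Let $f$ be an affine function on $\mathbb R^q$ with a fixed non-zero gradient, and let $|\tau-f(z)|\le C\sqrt n$. Then at least $cn^{(q-1)/2}$ integer points within $C'\sqrt n$ of $z$ satisfy $\tau\le f\le\tau+C'$. To see this, single out a coordinate with a non-zero coefficient. Choose the others freely within $\sqrt n$ of $z$, and then adjust this one.
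\end{itemize}

We first estimate the size of the shaping set. On $\cA$ we have $P(\bx)\asymp2^{-nH(P)}$. The probability of $\cA$ under the memoryless source $P$ is $\asymp n^{-j/2}$. For the type class, this is (F2). For the shell, the upper bound is (F1). The lower bound follows from (F2) and (F3), applied to $\log P(\bx)$ as a function of $K-1$ letter counts; this determines how large $\beta$ must be. Consequently,
\begin{equation}\label{dens}
2^{k-nm}\asymp n^{j/2}2^{-nr}.
\end{equation}

Write $\Lambda(x)=P(x)/u_\rho(x)^{1+\rho}$, as in \eqref{Lam}. For every $\bx\in\cA$,
\begin{equation}\label{Lamx}
\Lambda(\bx)\asymp2^{-n[E_0(\rho)-\rho H(P)]}.
\end{equation}
This is immediate for the type class. For the shell, the optimality conditions of \cite[Theorem 5.6.5]{G68} say that
\[
\sum_yW(y|x)^{\frac1{1+\rho}}\Big[\sum_{x'}P(x')W(y|x')^{\frac1{1+\rho}}\Big]^\rho
\]
is constant on $\cS$. So a multiple of $P$ solves \eqref{sys1}, and $\Lambda$ is proportional to $P^{-\rho}$. This gives \eqref{Lamx}.

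Put $\lambda=2^{k-nm}/(L\sqrt n)$. Appendix~B shows that $\Er(R)=E_0(\rho)-\rho R$, so \eqref{dens} and \eqref{Lamx} give
\begin{equation}\label{target}
\epsilon_n(L)\asymp n^{-1/2}\lambda^\rho\Lambda(\bx)\qquad(\bx\in\cA).
\end{equation}
It suffices to bound the error probability, given $\bx(w)=\bx\in\cA$, from above and below by multiples of the right side.

Let $Q=Q_\rho$, and write $Q(y|x)$ and $Q(x|y)=U_\rho(x,y)/\zeta(y)$ for its conditional distributions. Put $h(\bx,\by)=-\log Q(\bx|\by)$. From \eqref{Qrho},
\begin{equation}\label{tilt}
W(\by|\bx)=\Lambda(\bx)\,Q(\by|\bx)\,2^{-\rho h(\bx,\by)} .
\end{equation}
Since $I(P,W)>0$, there are $a,a'\in\cS$ and $b,b'\in\cY$ with $W(b|a)W(b'|a')\ne W(b'|a)W(b|a')$. Hence
\[
\kappa:=\log\frac{Q(a|b)Q(a'|b')}{Q(a'|b)Q(a|b')}\ne0 .
\]
After exchanging $a$ and $a'$ if necessary, we also have $Q(a|b)\ne Q(a|b')$.

\medskip\noindent\emph{Part 1.} Let $U=U_\rho$, so that $\cM(\bx,\by)=\{\bx'\in\cS^n:h(\bx',\by)\le h(\bx,\by)\}$. Put $\alpha=\frac12\min_{x,y}Q(y|x)$, and call $\by$ \emph{regular} if each of $b,b'$ occurs in it at least $\alpha n$ times. Fix a regular $\by$, and draw $\bX'$ from $Q(\cdot|\by)$. We claim that every unit interval $J$ satisfies
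\begin{equation}\label{anti}
\Pr\{h(\bX',\by)\in J\}\le Cn^{-1/2},\qquad
\Pr\{h(\bX',\by)\in J,\ \bX'\in\cA\}\le Cn^{-(1+j)/2}.
\end{equation}

Form $\lfloor\alpha n\rfloor$ disjoint pairs of positions, each with one $b$ and one $b'$ in $\by$. Reveal $\bX'$ outside the pairs, and reveal its two letters in each pair without their order. This determines the type of $\bX'$, and hence whether $\bX'\in\cA$. Except with probability $e^{-cn}$, at least $cn$ pairs show the letters $\{a,a'\}$. The orders within the pairs are conditionally independent, and reversing one of these $\{a,a'\}$ pairs changes $h$ by $\pm\kappa$. By (F1), the conditional probability of $\{h\in J\}$ is then at most $C/\sqrt n$.

It remains to note that $\Pr\{\bX'\in\cA\}\le Cn^{-j/2}$. For the type class, condition on the positions where $y_i\ne b$ and apply (F2). For the shell, apply (F1) to $\log P(\bX')$. This proves \eqref{anti}.

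For any set in $\cS^n$, its cardinality is the expectation of $2^{h(\bX',\by)}$ over that set. Summing \eqref{anti} over the unit intervals below $h=h(\bx,\by)$ therefore gives
\[
|\cM(\bx,\by)|\le Cn^{-1/2}2^h,\qquad|\cM(\bx,\by)\cap\cA|\le Cn^{-(1+j)/2}2^h .
\]
By Markov's inequality and $L\le n^{j/2}$, the error probability given a regular $\by$ is at most
\[
\min\Big\{1,\ 2^{k-nm}\Big(\frac{|\cM(\bx,\by)|}L+|\cM(\bx,\by)\cap\cA|\Big)\Big\}\le C\min\{1,\lambda2^h\}.
\]
For any other $\by$, it is at most $(2^{k-nm}2^h)^\rho$, because $|\cM(\bx,\by)|\le2^h$. These other $\by$ have total probability at most $e^{-cn}$ under $Q(\cdot|\bx)$.

Let $\phi(t)=2^{-\rho t}\min\{1,2^t\}$ and $\bY\sim Q(\cdot|\bx)$. By \eqref{tilt},
\[
\Pr\{\text{error}\mid\bx(w)=\bx\}\le\Lambda(\bx)\Big[C\lambda^\rho\,\bE\,\phi\big(h(\bx,\bY)+\log\lambda\big)+2^{\rho(k-nm)}e^{-cn}\Big].
\]
Since $0<\rho<1$, the function $\phi$ decays exponentially in both directions. Fact (F1) applies to $h(\bx,\bY)$, through the positions where $x_i=a$. Summing over unit intervals shows that the expectation is at most $C/\sqrt n$. The second term in brackets is negligible, since $2^{k-nm}/\lambda$ is at most polynomial in $n$. Part 1 follows from \eqref{target}.

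\medskip\noindent\emph{Part 2.} Now let $U$ be any metric. We first choose a set of outputs that does not depend on $U$. We then show that each of them produces many rivals.

For a real table $N$ on $\cS\times\cY$, let $h(N)=-\sum_{x,y}N(x,y)\log Q(x|y)$. This equals $h(\bx,\by)$ when $N$ holds the joint counts of $(\bx,\by)$. Since $R=R(\rho)$, we have $h(nQ)=nH_Q(X|Y)=nr$. Put
\[
\tau=C_0-\log\lambda ,
\]
where the constant $C_0$ is chosen below. By \eqref{dens}, $|\tau-nr|\le\sqrt n$ for large $n$. Thus the constants in \eqref{many} and in the next paragraph do not depend on $C_0$.

Tables whose row sums are the letter counts of $\bx$ have $q_1=K(|\cY|-1)$ free entries. The function $h$ is not constant on them, because $Q(a|b)\ne Q(a|b')$. The letter counts of $\bx$ are within $O(\sqrt n)$ of $nP$. So by (F3), at least $cn^{(q_1-1)/2}$ such integer tables lie within $C\sqrt n$ of $nQ$ and satisfy $\tau\le h\le\tau+C$. Let $\cG$ be the set of all $\by$ whose joint counts with $\bx$ form one of these tables. By (F2), applied to each row, each table has probability at least $cn^{-q_1/2}$ under $Q(\cdot|\bx)$. Hence $Q(\cG|\bx)\ge c/\sqrt n$.

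Together with \eqref{tilt}, this gives
\begin{equation}\label{WG}
W(\cG|\bx)\ge c\,2^{-\rho C_0}\,n^{-1/2}\lambda^\rho\Lambda(\bx).
\end{equation}

Fix $\by\in\cG$, with table $N$. Tables $\Delta$ with zero column sums have $q_2=(K-1)|\cY|$ free entries, and $h$ is not identically zero on them because $\kappa\ne0$. By (F3), for a suitable $C$, at least $cn^{(q_2-1)/2}$ such integer tables satisfy
\[
\max_{x,y}|\Delta(x,y)|\le C\sqrt n,\qquad|h(\Delta)|\le C .
\]
The set of these tables is invariant under $\Delta\mapsto-\Delta$. Therefore, \emph{whatever the metric}, at least half of them satisfy
\[
\sum_{x,y}\Delta(x,y)\log U(x,y)\ge0 .
\]
For such a $\Delta$, every $\bx'$ whose joint counts with $\by$ are $N+\Delta$ belongs to $\cM(\bx,\by)$. Under $Q(\cdot|\by)$, each of these sequences has probability $2^{-h(N+\Delta)}\le2^{C-\tau}$. By (F2), applied to each column, their total probability is at least $cn^{-q_2/2}$. So there are at least $cn^{-q_2/2}2^\tau$ of them. Summing over $\Delta$,
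\begin{equation}\label{many}
|\cM(\bx,\by)|\ge cn^{-1/2}2^\tau .
\end{equation}

The number $\xi$ of rivals therefore has mean
\[
\mu=(2^k-1)2^{-nm}|\cM(\bx,\by)|\ge c\,2^{C_0}L .
\]
Choose $C_0$ so that $\mu\ge2L$. Pairwise independence gives $\bE\xi^2\le\mu+\mu^2$. By the Paley--Zygmund inequality,
\[
\Pr\{\xi\ge L\}\ge\Pr\{\xi\ge\mu/2\}\ge\frac{\mu^2}{4(\mu+\mu^2)}\ge\frac18 .
\]
Thus the error probability given $\bx(w)=\bx$ is at least $W(\cG|\bx)/8$. Part 2 follows from \eqref{WG} and \eqref{target}. \qed

\section{Conclusions}

A typical linear code, decoded with an additive metric over all of its codewords, attains both the random coding and the expurgated exponents of constant composition codes. No additive metric gives it a larger exponent. Above the critical rate, on positive channels, the mismatch leaves a polynomial loss. We determined the order of this loss and the list size needed to remove it.

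Three questions remain open.
\begin{enumerate}
\item Theorem~\ref{t1} discards a vanishing fraction of the subcode. Can the remaining codewords be indexed efficiently?
\item Is the shell optimal among all shaping sets, and can a specially designed linear code avoid the loss in Theorem~\ref{t2}?
\item What is the polynomial order below the critical rate, or for channels with zero transition probabilities?
\end{enumerate}

\section*{Appendix A}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Here we prove part 1(b) of Theorem~\ref{t1} with the exponent $F$ of \eqref{primal}.

Since $R>R_\infty$, some coupling has $I(X;X')<R$. By convexity, we may take it to be symmetric. Its lift $Q^\circ\in\cQ$ has $g=0$ and $\Gamma_2<0$. Mixing a minimizer of \eqref{primal} with a small amount of $Q^\circ$ gives $Q\in\cQ$ with
\[
g(Q)\ge0,\qquad\Gamma_2(Q)<0,\qquad D(Q)+[\Gamma_1(Q)]_+<F+\epsilon/4 .
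\]

Suppose that $U(x',y)>U(x,y)$ for some permitted triple. Then $\cQ$ contains a distribution with $g>0$: use this triple for the letter $x$, and take $X'=X$ for the other letters. A further small admixture makes $g(Q)>0$ and preserves the two strict inequalities. If there is no such triple, then $g(Q)\ge0$ forces $U(x',y)=U(x,y)$ on the support of $Q$.

Choose joint types $Q_n\to Q$ whose $X$-marginal is the type of $\cA$ and whose support lies in that of $Q$. In either case, $g(Q_n)\ge0$ for large $n$. Fix $\eta\in(0,\epsilon/4)$ with $\Gamma_2(Q)<-\eta$.

Condition on $\bx(w)=\bx\in\cA$. Let $\cT$ be the set of $\by$ such that $(\bx,\by)$ has type $(Q_n)_{XY}$. Define
\begin{align*}
\xi&=\#\{w'\ne w:\ (\bx,\bx(w'))\text{ has type }(Q_n)_{XX'}\},\\
\xi(\by)&=\#\{w'\ne w:\ (\bx,\bx(w'),\by)\text{ has type }Q_n\},\qquad\by\in\cT .
\end{align*}
Each is a sum of pairwise independent indicators, so its variance is at most its mean. We have $\bE\xi\doteq2^{-n\Gamma_2(Q)}$, and hence $\bE\xi\ge2^{n\eta}$ for large $n$. The mean $\mu=\bE\xi(\by)\doteq2^{-n\Gamma_1(Q)}$ is the same for all $\by\in\cT$.

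Every message counted by $\xi$ is counted by $\xi(\by)$ for the same number of $\by$. So $\sum_{\by}\xi(\by)$ is a fixed multiple of $\xi$, with mean $|\cT|\mu$. By the inequalities of Chebyshev and Markov, except with probability $5\cdot2^{-n\eta}$,
\begin{equation}\label{good}
\sum_{\by\in\cT}\xi(\by)\ge\tfrac12|\cT|\mu,\qquad
\sum_{\by\in\cT}\xi(\by)^2\le2^{n\eta}|\cT|(\mu+\mu^2).
\end{equation}
When \eqref{good} holds, the Cauchy--Schwarz inequality gives
\[
\#\{\by\in\cT:\xi(\by)\ge1\}\ge\frac{2^{-n\eta}|\cT|\mu}{4(1+\mu)}\ge\tfrac18\,2^{-n\eta}|\cT|\min\{1,\mu\}.
\]
Each such $\by$ causes an error, because $g(Q_n)\ge0$. Moreover, $W(\cdot|\bx)$ is constant on $\cT$, with total mass $\doteq2^{-nD(Q)}$. Hence \eqref{good} implies $\Pw\ge2\cdot2^{-n(F+\epsilon)}$ for large $n$.

The expected number of $w\in\cC'$ that violate \eqref{good} is at most $5M2^{-n\eta}$. With probability tending to one, there are at most $M2^{-n\eta/2}$ of them. Since $M<2^{nR+2}$, they make up at most half of any subset of size at least $2^{n(R-\eta/4)}$. This proves 1(b) with $\delta=\eta/4$.

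\section*{Appendix B}
\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}

Here we construct $u_\rho$ and establish the properties of $E_0$ used above.

For positive vectors $u$ on $\cS$, let
\[
\Psi_\rho(u)=-\sum_xP(x)\log_eu(x)+
\begin{cases}
\frac1{1+\rho}\sum_y\big[\sum_xu(x)W(y|x)^{1/(1+\rho)}\big]^{1+\rho},&\rho\le1,\\[1ex]
\frac12\sum_{x,x'}u(x)B(x,x')^{1/\rho}u(x'),&\rho\ge1.
\end{cases}
\]
The last term is at least $\frac1{1+\rho}\sum_xu(x)^{1+\rho}$ in the first case, and at least $\frac12\sum_xu(x)^2$ in the second. So $\Psi_\rho\to\infty$ when any coordinate tends to $0$ or $\infty$, and a minimizer exists. The stationarity equations are exactly \eqref{sys1} and \eqref{sys2}. The solution is unique, because $\Psi_\rho$ is strictly convex in $u$ for $\rho\le1$ and in $\log u$ for $\rho\ge1$. The two definitions agree at $\rho=1$.

The growth of $\Psi_\rho$ is uniform over $\rho\in[0,1]$. Uniqueness then implies that $u_\rho$, and hence $R(\rho)$, is continuous on $[0,1]$. Also $u_0=P$, so $R(0)=I(P,W)$.

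Let $\rho\le1$. The output marginal of $Q_\rho$ is $V=\zeta^{1+\rho}$, and
\[
Q_\rho(y|x)^{1+\rho}=[u_\rho(x)/P(x)]^{1+\rho}\,W(y|x)V(y)^\rho .
\]
For every $Q_{Y|X}$ with $D(Q_{Y|X}\|W|P)<\infty$, it follows that
\begin{align}
&D(Q_{Y|X}\|W|P)+\rho I_Q(X;Y)\nonumber\\
&\qquad=E_0(\rho)+(1+\rho)D\big(Q_{Y|X}\|(Q_\rho)_{Y|X}|P\big)-\rho D(Q_Y\|V).\label{id1}
\end{align}
By data processing, this is at least $E_0(\rho)$, with equality at $Q_\rho$.

Let $\rho\ge1$. By \eqref{sys2}, $\tilde Q_\rho(x,x')=u_\rho(x)B(x,x')^{1/\rho}u_\rho(x')$ is a coupling. Expanding the divergence shows that every coupling $Q$ satisfies
\begin{equation}\label{id2}
\bE_Qd_B(X,X')+\rho I_Q(X;X')=E_0(\rho)+\rho D(Q\|\tilde Q_\rho).
\end{equation}

Thus $E_0(\rho)$ is the minimum of the left side of \eqref{id1} for $\rho\le1$, and of \eqref{id2} for $\rho\ge1$. In particular, it is continuous. Both left sides are convex in $Q$ and affine in $\rho$, so the minimax theorem gives
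\[
\Er(R)=\max_{0\le\rho\le1}\{E_0(\rho)-\rho R\},\qquad
\Eex(R)=\sup_{\rho\ge1}\{E_0(\rho)-\rho R\}.
\]
For $R>R_\infty$, a coupling with $I(X;X')<R$ shows that $E_0(\rho)-\rho R\to-\infty$ as $\rho\to\infty$. This proves \eqref{Estar}. If $R=R(\rho)$ with $\rho\le1$, substituting $Q_\rho$ in the definition of $\Er$ gives $\Er(R)\le E_0(\rho)-\rho R$, so equality holds.

Finally, $R_{\rm x}$ is the mutual information of $\tilde Q_1$. If it were zero, $B$ would have rank one on $\cS$. Its diagonal entries equal one, so all its entries would equal one, contradicting $I(P,W)>0$.

Under $\tilde Q_1$, the variables $X$ and $X'$ are conditionally independent copies given the output of $Q_1$. Hence $R_{\rm x}\le R(1)$ by data processing. For $R_\infty<R<R_{\rm x}$, substituting $Q_1$ in the definition of $\Er$ gives $\Er(R)\le E_0(1)-R$. The compact set of couplings with $I(X;X')\le R$ excludes $\tilde Q_1$, so \eqref{id2} with $\rho=1$ gives $\Eex(R)>E_0(1)-R$. Therefore $E^\star(R)>\Er(R)$ in this range.

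\end{document}
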